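\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}

\title{Entropies of cluster variables and dilogarithm identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nakanishi's dilogarithm identity for an arbitrary period of a seed. We deform the addition of coefficients and differentiate the cluster variables with respect to the deformation parameter. The derivative of the dilogarithm sum then telescopes by a linear calculation. The proof covers all skew symmetrizable exchange matrices.
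\end{abstract}

\maketitle

\section{Introduction}

The Rogers dilogarithm satisfies many functional identities whose arguments are solutions of Y-systems. After the works of Frenkel and Szenes \cite{FS95} and Chapoton \cite{Cha05}, Nakanishi \cite{Nak11} found their common source: every period of a seed in a cluster algebra yields such an identity. He proved this for skew symmetric exchange matrices \cite[Theorems 6.1 and 6.4]{Nak11}. He proved it for skew symmetrizable ones \cite[Theorem 6.8]{Nak11} under the sign coherence conjecture, which was later settled in \cite{GHKK18}.

Let us recall the known proofs. The main point is that a certain sum of dilogarithms is constant. In \cite{Nak11} this is deduced, by a criterion of \cite{FS95}, from a relation in the exterior square of the coefficient group. The shorter of the two proofs of that relation is modeled on formulas of Fock and Goncharov \cite{FG09a,FG09b}. One factorizes the coefficients into tropical parts and $F$-polynomials and expands a wedge product. The resulting terms are collected using sign coherence, the tropical exchange relation, and the mutation rule of matrices. Other approaches use the semiclassical limit of quantum dilogarithm identities \cite{KN11}, a Hamiltonian formalism together with the periodicity of its canonical variables \cite{GNR17}, or cluster scattering diagrams \cite{Nak24a}. The monograph \cite{Nak24b} gives an account of the subject.

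In this paper we obtain the constancy by differentiating each of the two exchange relations once. Let $H$ be the binary entropy function. For a mutation at $k$, put $p=y'_k/(1+y'_k)$. The derivative of the corresponding dilogarithm is
\[
dL(p)=\tfrac12 H(p)\,d\log y'_k .
\]
On the other hand, let us replace the addition of coefficients by $(\alpha^s+\beta^s)^{1/s}$, set the initial cluster variables to $1$, and let $\xi'_i$ be the derivative of the cluster variable $x'_i$ at $s=1$. The $\xi'_i$ mutate linearly, except for one additional term, which is again $H(p)$. In the skew symmetric case the linear part is dual to the mutation of the forms $d\log y'_i$. Therefore a mutation changes $\sum_i\xi'_i\,d\log y'_i$ by $-2\,dL(p)$. The $\xi'_i$ vanish at both ends of a period, and the constancy follows.

This argument needs no exterior square, $F$-polynomials, Laurent phenomenon, or sign coherence. It uses the mutation rule of matrices only to know that they remain skew symmetrizable. Sign coherence is the only nonelementary result that we quote. It is already needed to define the constants in the statement, and we use it only to identify the value of the sum with them (see Remark \ref{rem:generic}).

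Several ideas are taken from earlier work. The division into constancy and evaluation at a limit is due to \cite{FS95,Cha05}. Telescoping a quantity attached to each seed is the method of \cite{FG09a,FG09b} and \cite[Proposition 6.7]{Nak11}. The duality of the two linear maps is an analogue of the tropical duality in \cite[Theorem 4.1]{Nak11}; see also \cite[Section 3]{GNR17}. The deformed addition is Maslov's dequantization \cite{Lit07}, and its relation to entropy is studied in \cite{CC09,MT14}. The view of entropy as an infinitesimal dilogarithm goes back to Cathelineau \cite{Cat96} and Kontsevich \cite{Kon02}. \"Unver \cite{Unv25} proved cluster identities for infinitesimal dilogarithms, starting from the relation in the exterior square. To our knowledge, the use of the deformation to prove the dilogarithm identities is new.

In Section \ref{sec:period} we fix the notation for seeds, periods, and Y-systems. In Section \ref{sec:dilog} we state the identities as Theorem \ref{thm:DI} and prove them.

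\section{Periods of seeds and Y-systems}
\label{sec:period}

\subsection{Seeds and mutations}

Our conventions are those of \cite{FZ07,Nak11}. We write $[b]_+=\max(b,0)$, and $\mathbb{R}_+$ denotes the set of positive real numbers.

Let $I$ be a finite set. Let $B=(b_{ij})_{i,j\in I}$ be an integer matrix and $\delta_i$ ($i\in I$) be positive integers such that
\begin{align}
\label{eq:skew}
b_{ij}\delta_j=-b_{ji}\delta_i\quad (i,j\in I).
\end{align}
For skew symmetric $B$ we take $\delta_i=1$. In general, the numbers $\tilde d_i$ of \cite[Section 6.5]{Nak11} are a possible choice.

Let $\mathbb{P}$ be the universal semifield in the variables $y=(y_i)_{i\in I}$. Its elements are the ratios of nonzero polynomials in $y$ with nonnegative integer coefficients, and its addition $\oplus$ is the sum of rational functions. We regard them also as positive functions on $\mathbb{R}_+^I$. The semifield homomorphisms $\mathbb{P}\to\mathbb{R}_+$ are exactly the evaluations at the points of $\mathbb{R}_+^I$. Let $\mathbb{ZP}$ be the group ring of the multiplicative group of $\mathbb{P}$. Its addition $+$ is formal and is different from $\oplus$. Cluster variables lie in the field of fractions $\mathbb{QP}(x)$ of $\mathbb{ZP}[x]$, where $x=(x_i)_{i\in I}$.

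The seeds are the triplets obtained from $(B,x,y)$ by mutations. To define the mutation $(B'',x'',y'')=\mu_k(B',x',y')$ at $k\in I$, put
\begin{align}
\label{eq:pq}
p=\frac{y'_k}{1\oplus y'_k},\qquad q=\frac{1}{1\oplus y'_k},\qquad\text{so that}\quad p\oplus q=1.
\end{align}
The exchange relations are
\begin{align}
\label{eq:ymut}
y''_k&={y'_k}^{-1},&
y''_j&=y'_j\,p^{[b'_{kj}]_+}q^{-[-b'_{kj}]_+}\quad(j\neq k),\\
\label{eq:xmut}
x'_kx''_k&=p\prod_{j\in I}{x'_j}^{[b'_{jk}]_+}+q\prod_{j\in I}{x'_j}^{[-b'_{jk}]_+},&
x''_j&=x'_j\quad(j\neq k).
\end{align}
The new matrix has the entries $b''_{ij}=-b'_{ij}$ if $k\in\{i,j\}$, and $b''_{ij}=b'_{ij}+\frac12(|b'_{ik}|b'_{kj}+b'_{ik}|b'_{kj}|)$ otherwise. This rule preserves \eqref{eq:skew}, with the same $\delta_i$. In particular, $b'_{kk}=0$ in every seed.

The tropical evaluation $f\mapsto[f]_{\mathbf T}$ is the semifield homomorphism from $\mathbb{P}$ to the Laurent monomials in $y$ that fixes each $y_i$. Here two monomials are added by taking the minimum of the exponents of each variable. We call a Laurent monomial other than $1$ \emph{positive} if all its exponents are nonnegative, and \emph{negative} if they are all nonpositive.

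\begin{Theorem}[Sign coherence]
\label{thm:sign}
For every seed $(B',x',y')$ and every $i\in I$, the monomial $[y'_i]_{\mathbf T}$ is positive or negative.
\end{Theorem}

This is due to \cite{DWZ10}, combined with \cite[Proposition 5.6]{FZ07}, for skew symmetric $B$, and to \cite[Corollary 5.5]{GHKK18} in general.

\subsection{Periods}

Given a sequence $\mathbf{i}=(k_0,\dots,k_{r-1})$ in $I$, we start from $(B[0],x[0],y[0])=(B,x,y)$ and put
\[
(B[m+1],x[m+1],y[m+1])=\mu_{k_m}(B[m],x[m],y[m])\quad(0\le m<r).
\]
We denote by $p_m$ and $q_m$ the elements \eqref{eq:pq} for the mutation $\mu_{k_m}$ of the $m$th seed.

\begin{Definition}
Let $\nu$ be a permutation of $I$. The sequence $\mathbf{i}$ is a \emph{$\nu$-period} of $(B,x,y)$ if
\[
b_{\nu(i)\nu(j)}[r]=b_{ij},\qquad x_{\nu(i)}[r]=x_i,\qquad y_{\nu(i)}[r]=y_i\qquad(i,j\in I).
\]
A \emph{period} is an $\mathrm{id}$-period.
\end{Definition}

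\subsection{Y-systems}
\label{subsec:Y}

The material in this subsection is needed only to restate the identities for solutions of Y-systems, as in \cite[Theorem 6.1]{Nak11}.

Let $\mathbf{i}$ be a period. Cut it into consecutive blocks $\mathbf{i}(0),\dots,\mathbf{i}(\Omega-1)$. Let $(B(u),x(u),y(u))$ be the seed reached after the first $u$ blocks, and extend the blocks and these seeds to all $u\in\mathbb{Z}$ with period $\Omega$. The decomposition is a \emph{slice} if each block $\mathbf{i}(u)$ consists of distinct indices and $b_{ij}(u)=0$ for all $i,j$ in $\mathbf{i}(u)$. Fix a slice, and put
\[
P_+=\{(i,u)\mid i\text{ occurs in }\mathbf{i}(u)\},\qquad
S_+=\{(i,u)\in P_+\mid 0\le u<\Omega\}.
\]

If $i\ne j$ lie in the same block, the mutation at $j$ changes neither the $i$th coefficient nor the $i$th row of the matrix. This has two consequences. First, the steps $m=0,\dots,r-1$ correspond bijectively to the points $(i,u)\in S_+$, with $k_m=i$ and $y_{k_m}[m]=y_i(u)$. Second, with the notation $\gamma(Y,b)=(1+Y)^{[-b]_+}(1+Y^{-1})^{-[b]_+}$, the relation \eqref{eq:ymut} gives the following equalities of functions on $\mathbb{R}_+^I$:
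\begin{align}
\label{eq:block}
y_i(u+1)=
\begin{cases}
y_i(u)^{-1}&(i,u)\in P_+,\\
y_i(u)\prod_{j:\,(j,u)\in P_+}\gamma(y_j(u),b_{ji}(u))&(i,u)\notin P_+.
\end{cases}
\end{align}
For $(i,u)\in P_+$, let $u^+$ be the least integer greater than $u$ with $(i,u^+)\in P_+$. By \eqref{eq:block}, the functions $y_i(u)$ solve the \emph{Y-system} of \cite[Section 5.5]{Nak11},
\begin{align}
\label{eq:Y}
Y_i(u)Y_i(u^+)=\prod_{\substack{(j,v)\in P_+\\ u<v<u^+}}\gamma(Y_j(v),b_{ji}(v))\qquad((i,u)\in P_+).
\end{align}

\begin{Lemma}
\label{lem:Y}
For every positive real solution of \eqref{eq:Y}, there is a point $a\in\mathbb{R}_+^I$ at which $y_i(u)$ takes the value $Y_i(u)$ for all $(i,u)\in S_+$.
\end{Lemma}

\begin{proof}
If $i$ does not occur in $\mathbf{i}$, put $a_i=1$. Otherwise, let $u_i$ be the least integer with $(i,u_i)\in S_+$, and put
\[
a_i=Y_i(u_i)\prod_{\substack{(j,v)\in S_+\\ v<u_i}}\gamma(Y_j(v),b_{ji}(v))^{-1}.
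\]
We use induction on $u$. For $u=u_i$, the claim follows from \eqref{eq:block} and the choice of $a_i$. For $u>u_i$, the Y-system expresses $y_i(u)$ and $Y_i(u)$ by the same formula in terms of their values at earlier points of $S_+$.
\end{proof}

\section{Dilogarithm identities}
\label{sec:dilog}

\subsection{The identities}

The Rogers dilogarithm is the continuous function on $[0,1]$ determined by
\begin{align}
\label{eq:L}
L(0)=0,\qquad \frac{dL}{dt}=-\frac12\left(\frac{\log(1-t)}{t}+\frac{\log t}{1-t}\right).
\end{align}
It satisfies $L(t)+L(1-t)=L(1)=\pi^2/6$; see \cite{Lew81}.

For a sequence $\mathbf{i}$, let $N_+$ (resp.\ $N_-$) be the sum of $\delta_{k_m}$ over all $m$ such that $[y_{k_m}[m]]_{\mathbf T}$ is positive (resp.\ negative). In the skew symmetric case these are simply the numbers of positive and negative monomials.

\begin{Theorem}[{\cite[Theorems 6.1, 6.4, and 6.8]{Nak11}}]
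\label{thm:DI}
Let $\mathbf{i}$ be a $\nu$-period of $(B,x,y)$.

(a) At every point of $\mathbb{R}_+^I$,
\begin{align}
\label{eq:DI}
\frac{6}{\pi^2}\sum_{m=0}^{r-1}\delta_{k_m}L(p_m)=N_-,\qquad
\frac{6}{\pi^2}\sum_{m=0}^{r-1}\delta_{k_m}L(q_m)=N_+.
\end{align}

(b) Let $\nu=\mathrm{id}$, and choose any slice of $\mathbf{i}$. Every positive real solution of the Y-system \eqref{eq:Y} satisfies
\[
\frac{6}{\pi^2}\sum_{(i,u)\in S_+}\delta_iL\left(\frac{Y_i(u)}{1+Y_i(u)}\right)=N_-,\qquad
\frac{6}{\pi^2}\sum_{(i,u)\in S_+}\delta_iL\left(\frac{1}{1+Y_i(u)}\right)=N_+.
\]
\end{Theorem}

\subsection{Proof of Theorem \ref{thm:DI}}
\label{subsec:proof}

Part (b) follows from (a) and Lemma \ref{lem:Y}. The two identities in \eqref{eq:DI} are equivalent, because $L(p_m)+L(q_m)=\pi^2/6$ and $N_++N_-=\sum_m\delta_{k_m}$. It is thus enough to compute the function
\[
\mathcal{L}=\sum_{m=0}^{r-1}\delta_{k_m}L(p_m).
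\]
The essential step is the following.

\begin{Proposition}
\label{prop:const}
If $\mathbf{i}$ is a $\nu$-period of $(B,x,y)$, then $\mathcal{L}$ is constant on $\mathbb{R}_+^I$.
\end{Proposition}

We prove it in Section \ref{subsec:local}. Granting it for the moment, we find the constant by Chapoton's method, letting $z\to+0$ at the point $(z,\dots,z)$.

For $f\in\mathbb{P}$, we have $f(z,\dots,z)\sim c\,z^{\ord f}$ with $c>0$ and an integer $\ord f$. Since $c>0$, we have $\ord(1\oplus f)=\min(0,\ord f)$. Let $\deg f$ be the total degree of the monomial $[f]_{\mathbf T}$. Both $\ord$ and $\deg$ are group homomorphisms from $\mathbb{P}$ to $\mathbb{Z}$. We claim that
\[
\ord y_i[m]=\deg y_i[m]\quad\text{for all $i$ and $m$}.
\]
For $m=0$ both sides are $1$. Assume the claim for $m$, and put $f=y_{k_m}[m]$. The monomial $[1\oplus f]_{\mathbf T}$ is $1$ if $[f]_{\mathbf T}$ is positive, and it is $[f]_{\mathbf T}$ if $[f]_{\mathbf T}$ is negative. In both cases,
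\[
\deg(1\oplus f)=\min(0,\deg f)=\ord(1\oplus f).
\]
By \eqref{eq:ymut}, the claim holds for $m+1$.

It follows that $p_m\to0$ if $[y_{k_m}[m]]_{\mathbf T}$ is positive, and $p_m\to1$ if it is negative. Hence $\mathcal{L}\to N_-\pi^2/6$, and the theorem follows. \qed

\subsection{Entropies of cluster variables}

Fix a point $a\in\mathbb{R}_+^I$. For $s>0$, put $a^s=(a_i^s)_{i\in I}$ and
\[
\ev_s(f)=f(a^s)^{1/s}\qquad(f\in\mathbb{P}).
\]
This is a homomorphism of multiplicative groups $\mathbb{P}\to\mathbb{R}_+$. It therefore extends to a ring homomorphism $\mathbb{ZP}[x]\to\mathbb{R}$ with $\ev_s(x_i)=1$ for all $i$. It extends further to the subring of $\mathbb{QP}(x)$ consisting of the fractions whose denominators have nonzero image.

By induction using \eqref{eq:xmut}, every cluster variable $x'_i$ lies in this subring, and $\ev_s(x'_i)$ is a positive smooth function of $s$. Since $\ev_1(p)+\ev_1(q)=p(a)+q(a)=1$, the same induction gives
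\begin{align}
\label{eq:one}
\ev_1(x'_i)=1.
\end{align}

\begin{Definition}
The \emph{entropy} of a cluster variable $x'_i$ at $a$ is
\[
\xi'_i=\frac{d}{ds}\ev_s(x'_i)\Big|_{s=1}.
\]
\end{Definition}

Letting $a$ vary, we regard $\xi'_i$ as a function on $\mathbb{R}_+^I$. By its definition, it depends only on the element $x'_i\in\mathbb{QP}(x)$, and \emph{it vanishes if $x'_i$ is an initial cluster variable}. The name is explained in Remark \ref{rem:F}.

Let $H(t)=-t\log t-(1-t)\log(1-t)$.

\begin{Lemma}
\label{lem:xi}
If $(B'',x'',y'')=\mu_k(B',x',y')$, then $\xi''_j=\xi'_j$ for $j\ne k$, and
\begin{align}
\label{eq:xi}
\xi'_k+\xi''_k=H(p)+\sum_{j\neq k}\beta_j\xi'_j,\qquad
\beta_j=p\,[b'_{jk}]_++q\,[-b'_{jk}]_+ .
\end{align}
\end{Lemma}

\begin{proof}
The first claim is clear. Put $P(s)=\ev_s(p)$ and $Q(s)=\ev_s(q)$. Then
\[
P(s)^s+Q(s)^s=p(a^s)+q(a^s)=1.
\]
Differentiating at $s=1$ gives $\dot P(1)+\dot Q(1)=H(p(a))$. Now apply $\ev_s$ to \eqref{eq:xmut} and differentiate at $s=1$, using \eqref{eq:one}. The left hand side gives $\xi'_k+\xi''_k$. On the right hand side, the derivatives of the two coefficients give $H(p)$, and those of the two monomials give $\sum_j\beta_j\xi'_j$.
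\end{proof}

\subsection{Local formula and proof of Proposition \ref{prop:const}}
\label{subsec:local}

To each seed $(B',x',y')$ we attach the $1$-form on $\mathbb{R}_+^I$
\[
\theta'=\sum_{i\in I}\delta_i\,\xi'_i\,\omega'_i,\qquad \omega'_i=d\log y'_i.
\]

\begin{Proposition}
\label{prop:local}
If $(B'',x'',y'')=\mu_k(B',x',y')$, then $\theta'-\theta''=2\delta_k\,dL(p)$.
\end{Proposition}

\begin{proof}
We have $d\log p=q\,\omega'_k$ and $d\log q=-p\,\omega'_k$. Hence \eqref{eq:L} gives
\begin{align}
\label{eq:dL}
2\,dL(p)=H(p)\,\omega'_k,
\end{align}
and \eqref{eq:ymut} gives
\[
\omega''_k=-\omega'_k,\qquad
\omega''_j=\omega'_j+\alpha_j\omega'_k\quad(j\ne k),\qquad
\alpha_j=q\,[b'_{kj}]_++p\,[-b'_{kj}]_+.
\]
Since $b'_{kj}\delta_j=-b'_{jk}\delta_k$, we have $\delta_j\alpha_j=\delta_k\beta_j$. Therefore, by Lemma \ref{lem:xi},
\begin{align*}
\theta'-\theta''
&=\delta_k(\xi'_k+\xi''_k)\,\omega'_k-\sum_{j\ne k}\delta_j\alpha_j\xi'_j\,\omega'_k\\
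&=\delta_k\Bigl(\xi'_k+\xi''_k-\sum_{j\ne k}\beta_j\xi'_j\Bigr)\omega'_k
=\delta_kH(p)\,\omega'_k .
\end{align*}
The claim now follows from \eqref{eq:dL}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:const}]
Summing Proposition \ref{prop:local} along $\mathbf{i}$, we obtain
\[
2\,d\mathcal{L}=\theta[0]-\theta[r].
\]
Both $x[0]$ and $x[r]$ consist of initial cluster variables, whose entropies vanish. Thus $\theta[0]=\theta[r]=0$, and $d\mathcal{L}=0$ on the connected set $\mathbb{R}_+^I$.
\end{proof}

This completes the proof of Theorem \ref{thm:DI}.

\subsection{Example}

\begin{Example}[Type $A_2$]
Let $b_{21}=-b_{12}=1$. The sequence $(1,2,1,2,1)$ is a $\nu$-period for the transposition $\nu$. With $Z=1+y_2+y_1y_2$, the functions $p_0,\dots,p_4$ are
\[
\frac{y_1}{1+y_1},\quad \frac{y_2(1+y_1)}{Z},\quad \frac{Z}{(1+y_1)(1+y_2)},\quad \frac{1+y_2}{Z},\quad \frac{1}{1+y_2}.
\]
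Here $N_-=3$, and Theorem \ref{thm:DI} is the five-term relation $\sum_mL(p_m)=\pi^2/2$.

Let $\eta_{m+1}$ be the entropy of the cluster variable created by $\mu_{k_m}$, and put $\eta_{-1}=\eta_0=0$. Then \eqref{eq:xi} reads
\[
\eta_{m-1}+\eta_{m+1}=H(p_m)+p_m\eta_m,
\]
and the periodicity gives $\eta_4=\eta_5=0$. Computing $\eta_2$ from each end, we find
\[
H(p_1)+p_1H(p_0)=H(p_3)+p_3H(p_4).
\]
These are two familiar expressions for the Shannon entropy of the distribution $(1,y_2,y_1y_2)/Z$.
\end{Example}

\subsection{Concluding remarks}

The following remarks are not used in the proof.

\begin{Remark}
\label{rem:generic}
The constant can also be computed without Theorem \ref{thm:sign}. Let $w_i$ ($i\in I$) be real numbers that are linearly independent over $\mathbb{Q}$. At the point $(z^{w_i})_{i\in I}$ we have $y_i[m]\sim c\,z^{w_i[m]}$ as $z\to+0$, for some $c>0$ and $w_i[m]\in\mathbb{R}$. By \eqref{eq:ymut}, a mutation at $k$ reverses the sign of the $k$th exponent and adds integer multiples of it to the others. So the exponents remain linearly independent over $\mathbb{Q}$, and in particular they are nonzero. Proposition \ref{prop:const} then gives
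\[
\frac{6}{\pi^2}\,\mathcal{L}=\sum_{m:\ w_{k_m}[m]<0}\delta_{k_m}.
\]
The right hand side is therefore independent of $w$. Compare \cite{Che26}, where limits of dilogarithm identities are used to count mutations in tropical T-systems.
\end{Remark}

\begin{Remark}
\label{rem:F}
Let $F$ be the $F$-polynomial of $x'_i$. The separation formula \cite[Corollary 6.3]{FZ07} gives $\ev_s(x'_i)=F(a)/F(a^s)^{1/s}$. The coefficients of $F$ are nonnegative \cite{GHKK18}, so $F$ is a sum of monomials $M_1,\dots,M_N$, possibly repeated. Differentiating, we obtain
\[
\xi'_i=-\sum_{l=1}^N\frac{M_l(a)}{F(a)}\log\frac{M_l(a)}{F(a)}.
\]
Thus $\xi'_i$ is the Shannon entropy of the distribution on the terms of $F$ given by their values at $a$.
\end{Remark}

\begin{Remark}
The homomorphism $f\wedge g\mapsto\log g\,d\log f-\log f\,d\log g$ sends $y'_k\wedge(1\oplus y'_k)$ to $2\,dL(p)$. Hence Proposition \ref{prop:local} is the differential counterpart of \cite[Proposition 6.7]{Nak11}, and $-\theta'$ is the image of the element $V'$ defined there. Our argument bypasses that relation in $\bigwedge^2\mathbb{P}$ and does not reprove it. The element $V'$ is quadratic in the $F$-polynomials, whereas $\theta'$ is linear in the entropies. This is why the calculation becomes shorter.
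\end{Remark}

\end{document}
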